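\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\items}{\mathcal{I}}
\newcommand{\sopt}{\sigma^\ast}
\newcommand{\Iopt}{I^\ast}

\title{A Tight Additive Approximation for Demand Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Demand Strip Packing (DSP), jobs with processing times and demands must be run without preemption before a common deadline $D$, and the peak of the total demand is to be minimized. Eberle, Hommelsheim, Rau, and Walzer gave a $(\frac32+\eps)$-approximation algorithm, and no ratio below $\frac32$ is possible unless $\mathrm{P}=\mathrm{NP}$.

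We determine how the achievable error depends on the demands. Let $\beta$ be the largest value of $\min\{h,\opt-h\}$ over the demands $h$ of the jobs with processing time at most $\eps D$. For every fixed $\eps\in(0,\frac12]$, we compute in polynomial time a schedule with peak at most
\[
\opt+\max\{\beta,\ \eps\,\opt\}.
\]
Since $\beta\le\opt/2$, the ratio never exceeds $\frac32$. For $\eps<\frac12$ it is smaller unless some short job has demand $\opt/2$. For every positive rational value of $\beta/\opt$, it is NP-hard to achieve an error below $\beta$. The proof shows that a schedule of this quality can be assembled from a constant number of blocks of jobs that are consecutive in sorted order. The algorithm enumerates all such schedules.
\end{abstract}

\section{Introduction}

An instance of \textsc{Demand Strip Packing} (DSP) consists of a deadline $D\in\mathbb N$ and a set $\items$ of $n$ items, or jobs. Item $i$ has an integer \emph{width} $w(i)\le D$ and an integer \emph{height} $h(i)$, both positive. A \emph{packing} $\sigma$ gives each item a start time $\sigma(i)\in[0,D-w(i)]$. The \emph{load} at time $t$ is the total height of the items with $\sigma(i)\le t<\sigma(i)+w(i)$. We want to minimize the maximum load, which is called the \emph{height} $h(\sigma)$, and we write $\opt$ for its minimum. The standard application is peak shaving in a power grid, where widths are durations and heights are power demands.

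Two kinds of guarantees are known. The first is absolute. A ratio below $\frac32$ is NP-hard to achieve~\cite{YMML}, and Eberle, Hommelsheim, Rau, and Walzer~\cite{EHRW} obtained the ratio $\frac32+\eps$, improving on $\frac53+\eps$~\cite{DJKRT,GGJK}. The second is asymptotic. Deppert, Jansen, Khan, Rau, and Tutas~\cite{DJKRT} compute a packing of height at most $(1+\eps)\opt+h_{\max}$, where $h_{\max}$ is the largest height of an item. The second bound is the better one only if all items are lower than $\opt/2$. A single item of height close to $\opt$ therefore takes the known guarantee back to $\frac32+\eps$.

\subsection{Our main result and technical contribution}

We show that very high items are as harmless as very low ones. For $\eps>0$, let
\[
\beta_\eps:=\max\big\{\min\{h(i),\,\opt-h(i)\}\ :\ i\in\items,\ w(i)\le\eps D\big\},
\]
with $\beta_\eps:=0$ if there is no such item.

\begin{theorem}\label{thm:main}
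For every $\eps\in(0,\frac12]$, there is a deterministic polynomial-time algorithm for DSP that returns a packing of height at most $\opt+\max\{\beta_\eps,\eps\,\opt\}$.
\end{theorem}

The algorithm needs to know neither $\opt$ nor $\beta_\eps$. As $\beta_\eps\le\min\{\opt/2,h_{\max}\}$, the theorem strengthens both earlier guarantees.

\begin{corollary}
For every $\eps\in(0,\frac12]$, one can compute in polynomial time a packing of height at most $\min\big\{\frac32\opt,\ \opt+\max\{h_{\max},\eps\,\opt\}\big\}$.
\end{corollary}

Theorem~\ref{thm:main} says more than this corollary. For example, suppose that no item of width at most $D/10$ has a height strictly between $0.1\,\opt$ and $0.9\,\opt$. Then we obtain the ratio $1.1$, whatever the other items are. The term $\beta_\eps$ is optimal over its whole range.

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,1)$ be rational and $\eps\in(0,\frac12]$. Consider the instances in which every item of width at most $\eps D$ has height $\alpha\,\opt$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm returns a packing of height less than $\opt+\min\{\alpha,1-\alpha\}\,\opt$ on all of them.
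\end{theorem}

Theorem~\ref{thm:main} follows from a structural result. We fix an order of the items by non-increasing width and an order by non-increasing height, breaking ties by index. A \emph{box} is the intersection of an interval of the first order with an interval of the second. A \emph{block} is a box arranged in one of two ways.
\begin{itemize}
\item In a \emph{stack}, all items start at the same time.
\item In an \emph{$\ell$-shelf block}, the items are taken in height order and put one after another into shelves of length $\ell$. A new shelf is opened whenever the next item does not fit, and all shelves start at the same time. A block with one shelf is a \emph{row}.
\end{itemize}

\begin{theorem}\label{thm:structure}
For every $\eps\in(0,\frac12]$ there is an integer $K$ such that every instance has a packing of height at most $\opt+\max\{\beta_\eps,\eps\,\opt\}$ that consists of at most $K$ blocks, with shelf lengths in $\{D/K,2D/K,\dots,D\}$.
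\end{theorem}

The constant $K$ is very large and the running time is $n^{O(K)}$. The algorithms in~\cite{DJKRT,EHRW} depend on $\eps$ in a better way.

\paragraph*{Key repacking procedures.}
The difficulty lies with narrow items higher than $\opt/2$. They may fill several stretches of an optimal packing exactly, and finding such a distribution is NP-hard. The proof in~\cite{EHRW} either sorts all these items or makes room for one more, and both options can cost $\opt/2$.

We stay close to the optimal packing instead. We cut a few such items out of the time axis at one place and use them to \emph{overfill} all stretches. Lengthening a stretch does not harm the items that cross it. Shortening the time axis harms only the items that cross the one place where we cut, and their total height is at most $\beta_\eps$. To avoid an additional error of $\eps\,\opt$, we confine the resulting overload to a tiny zone and round the other items without error in that zone.

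\subsection{Related work}

Steinberg's algorithm~\cite{Steinberg} gives the ratio $2$ for DSP. G\'alvez, Grandoni, Jabal Ameli, and Khodamoradi~\cite{GGJK} obtained the ratio $\frac32$ for square items and an approximation scheme for instances in which all heights are much smaller than $\opt$. In pseudo-polynomial time, the ratio $\frac54+\eps$ can be achieved, and nothing below $\frac54$ unless $\mathrm P=\mathrm{NP}$~\cite{JRT}.

With unit heights, DSP is Bin Packing. In this case Theorem~\ref{thm:main} gives $\opt+1$ bins whenever $\opt$ is bounded by a constant, which is known from the work of Jansen, Kratsch, Marx, and Schlotter~\cite{JKMS}. A recent preprint~\cite{OpenAI} shows that, for every constant $c$, it is NP-hard to distinguish instances that fit into $B$ bins from those that need more than $B+c$. By that result, the term $\eps\,\opt$ in Theorem~\ref{thm:main} cannot be dropped, even if $\beta_\eps$ is taken over all items. We do not use this fact.

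Several of our tools are standard. We use shelf packing~\cite{CGJT} and linear grouping~\cite{FL}. Rounding start times and enumerating a constant number of containers are techniques that were applied to DSP in~\cite{DJKRT,GGJK}. Our splicing operation is related to the Stretching Lemma of~\cite{EHRW}, which also inserts time into a packing.

\subsection{Preliminaries}

\paragraph*{Notation.}
For a set $A$ of items, $w(A)$ and $h(A)$ denote its total width and height. Statements about loads ignore finitely many instants, so we may mirror packings freely. In Sections~\ref{sec:procedures} to~\ref{sec:structure} we scale to $D=\opt=1$ and fix an optimal packing $\sopt$, in which item $i$ occupies the interval $\Iopt_i$. We put
\[
\beta:=\max\{\beta_\eps,\eps\}\le\tfrac12,\qquad \tau:=\eps/10,\qquad \eta:=\tau/100 .
\]
Let $\zeta\le\eta$ be a sufficiently small positive constant depending on $\eps$. A quantity is \emph{bounded} if it is at most a function of $\eps$ and $\zeta$. The notation $O(\cdot)$ hides factors that depend on $\eps$ but \emph{not} on $\zeta$.

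Let $N(x)$ be one plus the total height of the items wider than $x$. The total area is at most $1$, so $\sum_{j\ge1}2^{-j}N(2^{-j})\le3$. Hence there is a bounded power of two $k$ such that $\delta:=1/k$ and $N:=N(\delta)$ satisfy
\begin{equation}\label{eq:delta}
N\delta\le\zeta .
\end{equation}
Thus every term $O(N\delta)$ can be made as small as we like, and $O(N)\le k$.

An item is \emph{long} if it is wider than $\delta$, and \emph{short} otherwise. A long item is \emph{flat} if its height is at most $\eta$. A short item is \emph{tall} if $h(i)>\beta$, \emph{medium} if $\beta/2<h(i)\le\beta$, and \emph{small} otherwise. By the definition of $\beta$, a tall item has height at least $1-\beta$ and more than $\frac12$. So tall items are pairwise disjoint in $\sopt$, and the other items present at any instant of a tall item have total height at most $\beta$. We ignore the small items until the last step.

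\begin{lemma}[see \cite{CGJT}]\label{lem:shelf}
Consider items of total area $a$, heights at most $h$, and widths at most $w<\ell$. Their $\ell$-shelf arrangement has height at most $h+2a/\ell$ and at most $h+a/(\ell-w)$.
\end{lemma}

\begin{proof}
Consider a shelf that is followed by a shelf of height $h'$. Its area is at least $h'(\ell-w)$. Together with the first item of the next shelf, its area is at least $h'\ell$. Summing over the shelves gives both bounds.
\end{proof}

\section{Key repacking procedures}\label{sec:procedures}

\subsection{Reassignment Lemma}

Suppose that items with a \emph{key} and a \emph{size} are distributed over some bins. The \emph{limit} of a bin is the largest key in it, and its \emph{volume} is the total size of its items. Lay out the items on a line by non-increasing key, each as a segment whose length is its size. Lay out the bins on the same line by non-increasing limit, each as a segment whose length is its volume.

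\begin{lemma}[Reassignment Lemma]\label{lem:reassign}
If the segment of an item overlaps the segment of a bin, then the key of the item is at most the limit of the bin.
\end{lemma}

\begin{proof}
The items with a key above the limit come from bins that precede the given bin. They form a prefix of the line, and this prefix ends no later than the bin begins.
\end{proof}

\subsection{Splicing Lemma}

To \emph{splice} $\sopt$, we delete from the time axis the intervals occupied by some tall items. We then insert new intervals, each at an instant that belonged to a deleted item. Every point $t$ of the new axis has a \emph{source} $\pi(t)\in[0,1)$. This is its old position or, for a new point, the instant at which its interval was inserted. The map $\pi$ is non-decreasing.

Let $Y\ne\emptyset$ be a set of deleted items that lie in an interval of length at most $\delta$. It has two \emph{anchors}. The anchor $q_1$ is the start of the first item of $Y$. The anchor $q_2$ is an instant inside the last item of $Y$ that is later than all start times inside that item.

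\begin{lemma}[Splicing Lemma]\label{lem:splice}
Let $i$ be a long item such that all deleted items meeting $\Iopt_i$ belong to $Y$. If an interval of length at least $w(Y)$ is inserted at each anchor, then $\pi^{-1}(\Iopt_i)$ is an interval of length at least $w(i)$. If $Y$ lies in $[0,\delta)$, the insertion at $q_2$ suffices. If $Y$ lies in $[1-\delta,1)$, the insertion at $q_1$ suffices.
\end{lemma}

\begin{proof}
Item $i$ loses length at most $w(Y)$, and only if it meets $Y$. Suppose that it does. If it starts no later than $q_1$, it contains $q_1$. Otherwise it starts in $(q_1,q_2]$ and, being long, contains $q_2$. In the two special cases it contains $q_2$ or $q_1$, respectively, because it is long.
\end{proof}

\section{Paper overview}

The proof of Theorem~\ref{thm:structure} has two parts. Section~\ref{sec:template} splices $\sopt$ into a slightly shorter strip and sets a few tall items aside. Section~\ref{sec:structure} rounds the result into blocks and puts those items back. Section~\ref{sec:algorithm} gives the algorithm, and Appendix~\ref{app:lower} proves Theorem~\ref{thm:lower}. The following definition connects the two parts.

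\begin{definition}\label{def:template}
A \emph{template} consists of a strip $[0,W)$ with $1-\delta\le W\le1$ and the following data:
\begin{itemize}
\item a set of tall items of total width $1-W$, the \emph{spares}, and a placement of all other tall items;
\item a placement of vertical slices of the medium items, in which slices of total width at most $\delta/\eps$ may be missing;
\item for each long item $i$, an interval $I_i\subseteq[0,W)$ of length at least $\min\{w(i),W\}$, on all of which $h(i)$ is counted towards the load;
\item a \emph{tight zone} $Q$, which is a union of at most two intervals, has length at most $\delta$, and is disjoint from $[0.1,0.4]$;
\item a number $\omega\le\beta-\tau+\eta$.
\end{itemize}
It must have the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The load is at most $1+\beta$ on $Q$ and at most $1+\omega$ outside $Q$. The short items at any time have total height at most $1$. The items wider than $W$ have total height at most $\beta$.
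\item\label{T2} All but a bounded number of the tall items are called \emph{sand}. The sand consists of at most two \emph{classes}, each of which is a box. Spares are not sand, and each class has $k$ spares of its own. If $i$ is in a class and $g$ is one of its spares, then $w(g)\ge w(i)$ and $h(g)-h(i)+\omega\le\beta-\tau+\eta$.
\item\label{T3} There is no medium slice in $Q$. The sand meeting $Q$, if any, fills one interval inside $Q$, the \emph{dump}. No $I_i$ has an endpoint in the interior of the dump, and the tallest item in the dump is at least as tall as every spare.
\item\label{T4} There are intervals $J(w)\subseteq[0,W)\cap[0,w+\delta/10)$ of length $\min\{w,W\}$ that grow with $w$ and avoid $Q$ for $w\le\frac14$. We call $J(w(i))$ the \emph{home} of $i$. Every long item satisfies $J(w(i))\cap Q\subseteq I_i$. The intervals of the long items whose home meets $Q$ have a bounded number of distinct starts in $Q$.
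\item\label{T5} For $t\in[0.7,W-\delta]\setminus Q$, the short items at $t$ and the long items with $I_i\supseteq[t-\delta,t+\delta]$ have total height at most $1$.
\end{enumerate}
\end{definition}

Outside $Q$ there is slack for rounding errors. On $Q$ there is none, but by~\ref{T4} moving a long item to its home never adds load there. Property~\ref{T5} provides room for the medium items that the rounding leaves over.

\section{Constructing a template}\label{sec:template}

\begin{lemma}\label{lem:template}
Every instance has a template.
\end{lemma}

Let $M_0:=10^4k^2$, $L:=10k+\lceil2k/\eta\rceil$, and $M:=62kL$. If there are at most $M_0+M$ tall items, then $\sopt$ is a template with $W=1$, $Q=\emptyset$, $\omega=0$, $J(w)=[0,w)$, and no sand. Assume from now on that there are more.

\subsection{Choosing the spares}

Take the tall items in width order and skip the first $M_0$. The next $M$ form the \emph{pool}, and the rest form the \emph{tail}. The tall items have total width at most $1$, so pool items have width at most $1/M_0$.

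Cut $[0,1)$ into at most $L$ intervals of length at most $\delta/10$ such that, for each of them, the long items with an endpoint in its interior have total height at most $\eta$. This is possible since $N\le k$. Fewer than $L$ pool items are cut, so some interval contains $61k$ pool items. We call these the \emph{donors} and let $P=[p_0,p_1)$ be the smallest interval containing them.

Let $S$ consist of the $k$ narrowest donors, and put $s:=w(S)$. Split the other donors, in order of time, into groups $G_1,\dots,G_4$ of $15k$ items each. Then $w(G_j)\ge15s$ for all $j$. The donors have total width less than $\delta/100$, and no tail item is wider than an item of $S$.

A long item is \emph{ordinary} if it avoids $P$, and \emph{partial} if it meets $P$ without containing it. Let $X$ be the set of long items that contain $P$. The partial items have total height at most $\eta$, and
\begin{equation}\label{eq:X}
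h(X)\le1-h(g)\le\beta\qquad\text{for every donor }g.
\end{equation}

\subsection{Splicing the optimal packing}

In each of three cases we choose a set $Y$ of tail items, a set $Z$ of times disjoint from $P$, and a set $F\subseteq G_2\cup G_3$ of \emph{fillers}. We write $f:=w(F)$ and $c:=(1+f+4s)/2$.

\paragraph*{Case 1: $h(X)<3\tau$.}
The first class consists of the tail items higher than $1-5\tau$, and its spares are $S$. If there are at most $M$ other tail items, there is no second class, and $Y=Z=F=\emptyset$.

Otherwise the second class consists of all but the $M$ widest of those other tail items. Let $c$ have the value that corresponds to $F=G_2\cup G_3$. Cut $[0,1)$ at the multiples of $\delta/10$ and at $p_0$, $p_1$, $c$, and $1-c$. One of the resulting intervals contains $k$ of the $M$ widest items. These $k$ items form $Y$ and are the spares of the second class. Note that $w(Y)\le s$.

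If $Y$ lies in $P$, let $Z=F=\emptyset$. If not, mirror $\sopt$ if necessary so that $Y$ lies to the right of $P$. Let $Z=[z_0,z_1)$ be the smallest interval containing $Y$, and let $F=G_2\cup G_3$. Then $z_0\ge c$ or $z_1\le c$.

\medskip
In the other two cases $h(X)\ge3\tau$. The whole tail forms a single class with spares $S$. Let $e\ge p_1$ be the earliest time such that the items of $X$ ending by $e$ have total height at least $\tau$.

\paragraph*{Case 2: $e\le1-s$, possibly after mirroring $\sopt$.}
Let $Y$ be the sand that meets $[e,e+s)$. Let $Z=[z_0,z_1)$ be the smallest interval containing $[e,e+s)$ and $Y$, so $|Z|\le3s$. Let $F=G_2\cup G_3$ if $Y\ne\emptyset$, and $F=\emptyset$ otherwise.

\paragraph*{Case 3: $e>1-s$ both for $\sopt$ and for its mirror image.}
Now all items of $X$, apart from a set of total height less than $2\tau$, start before $s$ and end after $1-s$. Let $Y$ be the sand that meets $[0,\min\{s,p_0\})$ or $[\max\{1-s,p_1\},1)$. Enlarge these two intervals just enough to contain $Y$, and let $Z$ be their union, so $|Z|\le4s$. For each of the two intervals that contains sand, put one of the groups $G_2,G_3$ into $F$.

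\paragraph*{The new time axis.}
We delete $S\cup F\cup Y$ and insert the following intervals.
\begin{itemize}
\item In Cases 1 and 2, if $F\neq\emptyset$, we insert one group of fillers at each anchor of $Y$, with its items side by side. In Case 3 we insert one group at the anchor $q_2$ of the sand on the left and one at the anchor $q_1$ of the sand on the right, provided that this sand exists. The order of the fillers is fixed below.
\item In Cases 2 and 3, we insert all items of $Y$ side by side at the start of a tallest item of $S\cup Y$.
\end{itemize}
The new axis $[0,W)$ lacks exactly the width of the spares, which is at most $2s$. In Case 1, let $Q$ be the set of times occupied by fillers. In Cases 2 and 3, let $Q:=\pi^{-1}(Z)$. We have
\begin{equation}\label{eq:small}
|Q|\le f+4s,\qquad|\pi(t)-t|\le f+5s,\qquad f+30s\le\min\{|P|,\delta/100\}.
\end{equation}
The surviving tall items and medium slices move with the time axis, except that we discard the slices in $Q$. Slices are lost on a set of times of length at most $\delta/100$. There are at most $2/\eps$ of them at any time, so the missing width is at most $\delta/\eps$.

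In Cases 1 and 2, let $a(t)$ be the length occupied by fillers to the left of $t$. Adding up deletions and insertions shows that, for $t\in Q$,
\begin{equation}\label{eq:pos}
t\ge\pi(t)-f+a(t)-4s
\qquad\text{and}\qquad
W-t\ge1-\pi(t)+\big(f-a(t)\big)-4s .
\end{equation}

\paragraph*{Homes.}
For $w>W$ we set $J(w)=[0,W)$. For $w\le W$, the definition depends on the case.
\begin{itemize}
\item In Cases 1 and 2 we use \emph{left homes} $J(w)=[0,w)$ if $Z=\emptyset$ or $z_0\ge c$. Otherwise we use \emph{right homes} $J(w)=[W-w,W)$. Then $z_1\le c+3s$, that is,
\begin{equation}\label{eq:right}
1-z_1-4s\ge z_1-f-14s .
\end{equation}
With right homes, we mirror the finished template, together with $\sopt$, at the very end.
\item In Case 3, write $Q=[0,A)\cup[A',W)$. As $w$ increases, $J(w)$ grows from $A$ to the right until it reaches $A'$, then to the left until it reaches $0$, and then to the right again. Note that $A'-A\ge1-f-5s$.
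\end{itemize}
We arrange the fillers so that the growing homes reach them in their original order of time if $p_1>\delta$, and in the reverse of that order if $p_1\le\delta$. Cutting $Q$ at the endpoints of the fillers divides it into a bounded number of \emph{sections}.

\paragraph*{Intervals of the long items.}
\begin{itemize}
\item An ordinary item gets $I_i=\pi^{-1}(\Iopt_i)$. By Lemma~\ref{lem:splice}, this interval is long enough.
\item Some items of $X$ are \emph{retained}. In Case 2 all of them are. We shift $\Iopt_i$ to the left just enough to fit into $[0,W)$, and use $[0,W)$ if $w(i)>W$. If $\Iopt_i$ ends after $z_0-f-14s$, we then extend the interval to the right, where necessary, so that it contains $Q$. In Case 3, the items of $X$ that start before $s$ and end after $1-s$ are retained, with $I_i=[0,W)$.
\item All remaining items that meet $P$ are \emph{displaced}. The interval of such an item is its home together with all sections that the home meets.
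\end{itemize}
Finally, let $\omega:=3\tau+\eta$ in Case 1 and $\omega:=h(X)-\tau+\eta$ otherwise.

\subsection{Analysis}

\begin{claim}\label{cl:homes}
After the final mirroring, $Q$ is disjoint from $[0.1,0.4]$ and \ref{T4} holds.
\end{claim}

\begin{proof}
This is trivial for $Q=\emptyset$. The condition $J(w(i))\cap Q\subseteq I_i$ is also trivial for displaced items and for items whose interval contains $Q$. We check the other items.

\smallskip\noindent$\bullet$ \textbf{Left homes.}
By~\eqref{eq:pos}, $Q$ lies to the right of $z_0-f-4s$. This number is at least $1-z_0$ and exceeds $0.4$. So the home avoids $Q$ for an ordinary item that starts after $z_0$, and also for a retained item that ends by $z_0-f-14s$. For any other ordinary item, $I_i$ starts no later than $Q$ and ends no earlier than $w(i)$. Hence it contains $J(w(i))\cap Q$.

\smallskip\noindent$\bullet$ \textbf{Right homes.}
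By~\eqref{eq:pos}, the distance from $Q$ to $W$ is at least $1-z_1-4s>0.4$. By~\eqref{eq:right}, homes of length at most $z_1-f-14s$ avoid $Q$. This covers the retained items that end by $z_0-f-14s$. It also covers the ordinary items that end before $z_1$, because they lie in $[0,p_0)$ or in $[p_1,z_1)$ and so have width at most $z_1-|P|$. For any other ordinary item, $I_i$ ends no earlier than $Q$ and starts no later than $W-w(i)$.

\smallskip\noindent$\bullet$ \textbf{Case 3.}
Here $Q$ lies within distance $\delta/10$ of the borders. An ordinary item has width at most $1-|P|\le A'-A$, so its home avoids $Q$.

\smallskip
It remains to count the starts in $Q$ of the items whose home meets $Q$. In Cases 1 and 2, after mirroring, such a home contains the first point of $Q$, and therefore so does $I_i$. In Case 3, such an item is retained or displaced, and its interval starts at an endpoint of a section or at $0$.
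\end{proof}

A long item $i$ is a \emph{guest} at $t$ if $t\in I_i$ but $\pi(t)\notin\Iopt_i$. Ordinary items are never guests. In the next two claims we work before the final mirroring.

\begin{claim}\label{cl:outside}
At every $t\notin Q$, the guests have total height at most $\omega$.
\end{claim}

\begin{proof}
Partial items contribute at most $\eta$, so we consider $X$. Case 1 is immediate. In Case 3, the retained items contain $[0,1)\setminus Z$ in $\sopt$, and the others have total height less than $2\tau\le h(X)-\tau$. In Case 2 we distinguish the position of the source.

\smallskip\noindent$\bullet$ $\pi(t)<p_0$.
Here $\pi(t)=t$. So a guest has been shifted, which means that it ends after $1-s\ge e$ in $\sopt$. Such items have total height at most $h(X)-\tau$.

\smallskip\noindent$\bullet$ $p_0\le\pi(t)<z_0$.
A guest ends by $\pi(t)<e$ in $\sopt$. Such items have total height less than $\tau$.

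\smallskip\noindent$\bullet$ $\pi(t)\ge z_1$.
The zone $Q$ ends at $z_1-s\ge e$. So the items that end by $e$ in $\sopt$ are not present at $t$, and the others have total height at most $h(X)-\tau$.
\end{proof}

\begin{claim}\label{cl:inside}
At every $t\in Q$, the guests have total height at most $\beta$. If $t$ lies in a filler $g$, they have total height at most $1-h(g)$.
\end{claim}

\begin{proof}
We show that, in $\sopt$, all guests contain a common instant of one donor, and that this donor can be chosen as $g$ if $t$ lies in $g$. Items of $X$ contain all of $P$, so we only have to consider partial guests.

Let $i$ be a partial guest at $t$. Its home contains a point $t'$ of the section of $t$. Let $b$ be the total width of the fillers that the growing homes reach before this section. We claim that
\begin{equation}\label{eq:uncovered}
\big|[0,p_1)\setminus\Iopt_i\big|\le f-b+14s .
\end{equation}
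In Case 3 this follows from $w(i)\ge A'-A+b\ge1-f+b-5s$. In Cases 1 and 2, put $q:=\pi(t)\ge p_1$. Since $\Iopt_i$ meets $P$ and misses $q$, it lies in $[0,q)$. Moreover $|\pi(t')-q|\le3s$. With left homes, \eqref{eq:pos} gives $w(i)\ge t'\ge q-f+b-7s$. With right homes, \eqref{eq:pos} and~\eqref{eq:right} give
\[
w(i)\ge W-t'\ge1-z_1+b-4s\ge q-f+b-14s .
\]
This proves~\eqref{eq:uncovered}.

Suppose that $p_1>\delta$. Then $p_0>0.9\delta>f+14s$, so $i$ contains $p_0$ by~\eqref{eq:uncovered}. Now let $t$ lie in the filler $g$. In $\sopt$, the fillers from $g$ onwards have total width $f-b$, and they are followed by $G_4$, whose width is at least $15s$. By~\eqref{eq:uncovered}, item $i$ cannot miss all of these items. So it contains the first instant of $g$.

Suppose that $p_1\le\delta$. No long item ends by $p_1$, so $i$ contains the last instant of $P$. Let $t$ lie in the filler $g$. As the order of the fillers is reversed, $g$ and the fillers before it in $\sopt$ have total width $f-b$. They are preceded by $G_1$. As before, $i$ contains the last instant of $g$.
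\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Claim~\ref{cl:homes} gives~\ref{T4}. We verify the other properties.

\smallskip\noindent\ref{T1}.
Consider the load without the guests. At a time that was not inserted, it is at most the load of $\sopt$ at the source. On the interval filled by $Y$ it is also at most $1$, because this interval was inserted inside an item at least as tall as every item of $Y$. On a filler $g$ it is at most $\beta+h(g)$, because the source lies in a deleted tall item. Claims~\ref{cl:outside} and~\ref{cl:inside} now give the bounds on the load. The bound for short items is inherited from $\sopt$. In $\sopt$, the items wider than $W$ contain $[2s,1-2s]$ and hence the items of $G_2$. So their total height is at most $\beta$.

\smallskip\noindent\ref{T2}.
The statements about widths and boxes hold by construction. In Cases 2 and 3, we have $h(g)\le1-h(X)$ by~\eqref{eq:X} and $h(i)\ge1-\beta$, which gives the inequality. In Case 1, the difference $h(g)-h(i)$ is at most $5\tau$ for the first class and at most $\beta-5\tau$ for the second. Both suffice since $\beta\ge10\tau$.

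\smallskip\noindent\ref{T3}.
Sand occurs in $Q$ only if $Y$ is inserted at one of its own items, which is then a tallest item of $S\cup Y$. This inserted interval is the dump. It has a single source and lies in a single section. Retained items contain $Q$ or miss it. Hence every $I_i$ contains the dump or misses it.

\smallskip\noindent\ref{T5}.
It suffices to show that an item with $I_i\supseteq[t-\delta,t+\delta]$ is not a guest at $t$. After the final mirroring, \eqref{eq:small} still gives $|\pi(t)-t|\le\delta/50$. For a retained item, $I_i$ lies within distance $\delta/50$ of $\Iopt_i$, so $\pi(t)\in\Iopt_i$. For a displaced item, $I_i\subseteq[0,w(i)+\delta/5)$, so $w(i)>\pi(t)>\frac12$. An item of this width contains $\pi(t)$ in every packing.
\end{proof}

\section{Proof of the structural theorem}\label{sec:structure}

We turn a template into a packing of height at most $1+\beta$ that consists of a bounded number of blocks. We treat the long, medium, tall, and small items in this order.

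\subsection{Long items}

\paragraph*{Moving some flat items.}
There are at least $1/(6\eta)$ disjoint intervals of length $\eta$ in $[0.75,0.95]$ that avoid $Q$. For one of them, $U$, the flat items whose intervals start in $U$ have area at most $6\eta$. These items have width at most $\frac14$. We repack them into shelves on $[0.1,0.4)$, which adds load at most $41\eta$ by Lemma~\ref{lem:shelf}. Their intervals are now their new positions.

Call a flat item \emph{movable} if its interval starts in the interior of a component of $Q$ and its home avoids $Q$. In each component, take the movable items in order of their starts and replace their intervals by their homes. Stop when a total height of at least $\eta$ has been moved or no movable item is left. This adds load at most $4\eta$, all of it outside $Q$. Both operations preserve~\ref{T4}.

\paragraph*{The grid.}
Choose a set $\Gamma$ of $O(N)$ points, none of them in the interior of the dump. It contains $0$ and $W$, the endpoints of $U$, of the components of $Q$, and of the dump, and the old start of the last item moved from each component. It also contains the endpoints of the intervals of all non-flat long items, of which there are at most $N/\eta$. The points of $\Gamma$ divide the strip into \emph{cells}. We choose $\Gamma$ fine enough that, for each cell, the flat items with an endpoint in its interior have total height at most $\eta$. If a tall item contains a point of $\Gamma$ in its interior, we add both of its endpoints to $\Gamma$.

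Let $[a,b)\subseteq U$ be a cell of length at least $10\delta$, with midpoint $\mu$. No interval $I_i$ starts in its interior, and every tall item that meets it lies inside it. We mirror the short items within this cell and add $\mu+\delta$ to $\Gamma$. Let $E$ be the union of the intervals $[\mu+2\delta,b-\delta)$ over these cells. Then $|E|\ge\eta/2-O(N\delta)$.

Outside $Q$, round all endpoints of the intervals $I_i$ outwards to $\Gamma$. Inside $Q$, round the starts of the remaining movable items down to $\Gamma$. Let $\Gamma'$ consist of $\Gamma$, all other starts of long items in $Q$, and the starts of the tall items in $Q$ outside the dump. By~\ref{T2}, \ref{T3}, and~\ref{T4}, the size of $\Gamma'$ is bounded. Round the ends of intervals in $Q$ up to $\Gamma'$.

\begin{claim}\label{cl:grid}
The load is now at most $1+\beta$ on $Q$, at most $1$ on $E$, and at most $1+\omega+46\eta$ elsewhere.
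\end{claim}

\begin{proof}
$\bullet$ \textbf{Outside $Q$.}
Within a cell, mirroring and rounding together raise the maximum load by at most $\eta$. The earlier moves added at most $45\eta$.

\smallskip\noindent$\bullet$ \textbf{On $Q$.}
Rounding the starts adds at most $\eta$ to a cell. It adds something only if a movable item remains. In that case the cell begins no earlier than the old start of every item moved from its component. These items have total height at least $\eta$ and, being long, covered the cell. So the bound $1+\beta$ is preserved. Between consecutive points of $\Gamma'$ outside the dump, the load is then non-increasing. Hence rounding up the ends does not raise its maximum.

\smallskip\noindent$\bullet$ \textbf{On $E$.}
A point of $E$ carries the short items that were at some $t\in[a+\delta,\mu-2\delta]$. Let $i$ be a long item counted at this point. Before rounding, its interval started by $a$ and ended after $\mu+\delta$. If $i$ was not moved, its interval in the template contains $[t-\delta,t+\delta]$. If $i$ was moved to its home, then $w(i)>\mu$. Its interval in the template then contains $[W-\mu,\mu]$ and hence again $[t-\delta,t+\delta]$. The bound follows from~\ref{T5}.
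\end{proof}

\paragraph*{Forming stacks.}
Let $K_1$ be the number of distinct rounded intervals. This number is bounded. So is the number of long items higher than $\eta/K_1$. Each of these becomes a block of its own and starts at the left end of its interval.

To the other long items we apply Lemma~\ref{lem:reassign}, with the intervals as bins, widths as keys, and heights as sizes. The items whose segments lie inside the segment of one bin form a box. We stack them at the left end of the corresponding interval. At most $K_1$ items remain, and each is placed at its home as a block of its own. They add load at most $\eta$.

On $Q\cup E$ they add nothing. To see this, let such an item have width $w$, and let $t\in J(w)\cap(Q\cup E)$. Its height equals the volume that it leaves unused in the bins that its segment overlaps. Each of these bins is the interval of an item of width at least $w$, and we claim that it contains $t$. For $t\in Q$ this is~\ref{T4}. For $t\in E$ we have $w>t-\delta/10>\mu+\delta$. The interval therefore starts before $a$ and ends after $\mu+\delta$, so after rounding it contains $[a,b)$.

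From now on, we account for the long items by their load in Claim~\ref{cl:grid}, increased by $\eta$ outside $Q\cup E$. This upper bound is constant on the dump and, apart from the endpoints of $E$, on each cell outside $Q$.

\subsection{Medium items}

The medium items have total width at most $2/\eps$. Lay them out on a line in height order and cut the line into $O(1)$ \emph{groups} of length $\eta/10$, where the last group may be shorter. Lower each slice to the smallest height in its group. The multiset of groups present at a time is called a \emph{pattern}. There are $O(1)$ patterns.

Cut the cells outside $Q$ at the endpoints of $E$. Cut them also at the endpoints of every tall item that contains a point of $\Gamma$ or an endpoint of $E$ in its interior. This gives $O(N)$ \emph{pieces}, and the long load is constant on each. A piece either lies inside one tall item or contains all tall items that meet it.

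We rearrange each piece as follows. Move its tall items to its left end, in order of non-increasing height. By~\ref{T1}, at most one medium slice accompanies a tall item at any time. Place these slices alongside the tall items in order of non-decreasing height, starting with the times that have no slice. Sort the remaining times by pattern. Pairing two lists in opposite orders minimizes the largest sum, so the maximum load in the piece does not increase.

The pieces now split into $O(N)$ \emph{parts}, each with a constant pattern. For every element of its pattern, a part has one \emph{lane}. The lane has the length of the part and belongs to the corresponding group.

Fill the lanes of each group, one after another, with rows of the items that lie entirely in the next group. Take these items in height order and start each row at the left end of its part. The items are no higher than the slices they replace, and less than $\delta$ is wasted in each lane. What is left over consists of the first group, the items cut by group boundaries, and a final range of each group. Since slices of total width at most $\delta/\eps$ were missing, the leftover items have total width at most
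\begin{equation}\label{eq:left}
\eta/10+O(N\delta).
\end{equation}
They form a bounded number of boxes, and we pack them after the tall items.

\subsection{Tall items}

A tall item is \emph{pinned} if it contains an endpoint of a part in its interior, or if it meets $Q$ outside the dump. The number of pinned items is bounded, and only $O(N)$ of them lie outside $Q$. Each stays in place as a block of its own.

The other tall items in a part fill an interval, which we call a \emph{slot}. The dump is also a slot. There are $O(N)\le k$ slots. On each of them, the load accounted for long items and lanes is constant.

For each class, apply Lemma~\ref{lem:reassign} to its unpinned sand, with the slots as bins, heights as keys, and widths as sizes. Assign each item to the slot whose segment contains the left end of the item's segment. Then no slot receives an item taller than its previous tallest item of the class. The total width of the class in a slot drops by at most the width of one sand item. We add one spare of the class to every slot that took part. By~\ref{T2}, the content of each slot is now at least as wide as the slot.

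The spares respect the bound $1+\beta$. In the dump this follows from~\ref{T3}. Any other slot that receives a spare $g$ previously held an item $i$ of its class. By~\ref{T2}, the load at $g$ is therefore at most
\[
1+\omega+47\eta-h(i)+h(g)\le1+\beta-\tau+48\eta\le1+\beta .
\]

Lengthen each slot to the width of its content by inserting time at its last instant. All intervals and lanes containing that instant are stretched along with it, and every block starts at the left end of its stretched interval or lane. Arrange the content of the slot in height order. It then consists of a bounded number of rows, because it is made of a bounded number of single items and of ranges of a class from which the pinned items have been removed.

Put the unused spares one after another in front of the strip. The strip now has length exactly $1$. The items wider than $W$ had the whole strip as their interval, and we start them at time $0$. This splits at most one stack in two. Only these items overlap the unused spares, so the load there is at most $1+\beta$ by~\ref{T1}.

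\paragraph*{The leftover medium items.}
On the stretched image of $E$, the load is still at most $1$, except at spares. The spares have total width at most $\delta$. So there are $O(N)$ intervals of total length at least $\eta/2-O(N\delta)$ on which the load is at most $1$. Fill them one after another with the leftover medium items in height order, wasting less than $\delta$ in each. By~\eqref{eq:left} and~\eqref{eq:delta}, all these items fit if $\zeta$ is small enough. Their heights are at most $\beta$, so the load stays at most $1+\beta$.

\subsection{Small items}

Let $\Lambda(t)$ be the actual load of the items packed so far. Ignore $[0,2\delta]$ and the stretched image of $Q$, which have total length $O(\delta)$. Elsewhere, $\Lambda$ can increase only at the images of the points of $\Gamma$ and at the starts of parts, slots, pinned items, and the intervals used for leftover medium items. These are $O(N)$ times. Hence all of $[0,1)$, apart from a set of length $O(\delta)$, splits into $O(N)$ intervals on each of which $\Lambda$ varies by at most $\beta/4$.

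Process these intervals one by one. Consider one of length $\ell$ on which the maximum of $\Lambda$ is $\bar\Lambda$, and skip it if $\ell<3\delta$. Otherwise use shelves of length $\delta\lfloor\ell/\delta\rfloor$. Pack the longest prefix of the remaining small items, in height order, whose shelf block has height at most $1+\beta-\bar\Lambda$.

Suppose that a small item remains at the end. Apply Lemma~\ref{lem:shelf} to each block together with the next item. It shows that each interval received area at least $(1+\beta/2-\bar\Lambda)\ell-4\delta$. This bound also holds for the skipped intervals. The small items thus have total area at least
\[
\int_0^1\big(1+\beta/4-\Lambda(t)\big)\,dt-O(N\delta)\;>\;1-\int_0^1\Lambda(t)\,dt
\]
if $\zeta$ is small enough. This is impossible, since all items together have area at most $1$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply the construction of this section to the template from Lemma~\ref{lem:template}. It packs all items into $[0,1)$ with load at most $1+\beta$ and uses a bounded number of blocks. We imposed finitely many upper bounds on $\zeta$, each depending only on $\eps$, so $\zeta$ can be fixed as a function of $\eps$. Let $K$ be a power of two that is at least the bound on the number of blocks and the bound on $k$. Then all shelf lengths are multiples of $1/K$, where rows use shelf length $1$.
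\end{proof}

\section{The approximation algorithm}\label{sec:algorithm}

It remains to restrict the start times of the blocks.

\begin{lemma}\label{lem:left}
The blocks of any packing can be ordered and moved to the left, without increasing the height, so that each starts at $0$ or at the end of an item of an earlier block.
\end{lemma}

\begin{proof}
The load of a single block is non-increasing from its start. Process the blocks in order of their start times. Let the current block start at $t$. Let $t'\le t$ be the latest time that is $0$ or the end of an item of an earlier block, and move the block to $t'$.

The earlier blocks start at $0$ or at such ends. So their load is non-increasing on $[t',t]$, and it is in fact constant there because no item of theirs ends in $(t',t]$. The later blocks do not start before $t$. Hence the new load on $[t',t)$ is at most the old load at $t$. From $t$ on, the load has not increased.
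\end{proof}

\paragraph*{The algorithm.}
Let $K$ be the constant from Theorem~\ref{thm:structure}.
\begin{enumerate}
\item Enumerate all sequences of at most $K$ boxes that partition $\items$.
\item For each box, try the stack and the $K$ shelf lengths. As its start, try $0$ and the end of every item of an earlier block.
\item Among the resulting packings that meet the deadline, return one of minimum height.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $n^4$ boxes, $K+1$ arrangements per box, and $n+1$ start times per block. So the algorithm examines $n^{O(K)}$ candidates, each in polynomial time. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:left}, one of them is a feasible packing of height at most $\opt+\max\{\beta_\eps,\eps\,\opt\}$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We reduce from \textsc{Partition}. Given positive integers $a_1,\dots,a_m$ with sum $2A$, the task is to decide whether some subset has sum $A$. We may assume that $a_j\le\eps A$ for all $j$. Indeed, adding $2\lceil1/\eps\rceil$ copies of a number larger than the original sum achieves this and does not change the answer.

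For each $j$ we create a \emph{number item} of width $a_j$ and height $\alpha$. All heights can be scaled to integers. We show that yes-instances have $\opt=1$ and that every packing of height less than $1+\min\{\alpha,1-\alpha\}$ yields a partition. The additional items below are wider than $\eps D$, so this proves the theorem.

\smallskip\noindent$\bullet$ $\alpha\le\frac12$.
Let $D=A$. If $\alpha<\frac12$, add an item of width $D$ and height $1-2\alpha$. A partition gives a packing of height $1$, which matches the area bound. In a packing of height less than $1+\alpha$, at most two number items are present at any time. They can then be split into two sets of pairwise disjoint items, and both sets have total width exactly $A$.

\smallskip\noindent$\bullet$ $\alpha>\frac12$.
Let $D=2A+1$, and add two items of width $A+1$ and height $1-\alpha$. Given a partition, place the number items in $[0,A)$ and $[A+1,D)$, and start the two additional items at $0$ and at $A$. This packing has height $1$. A lower packing would keep each number item disjoint from all other items, which needs width at least $3A+1>D$. So $\opt=1$.

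Now consider a packing of height less than $2-\alpha$, and let the additional items start at $x\le y\le A$. No number item is present where both additional items run. At most one is present where exactly one of them runs, and at most two are present elsewhere. This leaves room for total width $x+y$ to the left of $y$, and for total width $2A-x-y$ to the right of $x+A+1$. All this room must be used. Hence the number items on the left split into two gapless sequences of widths $x$ and $y$, and those on the right into two of widths $A-x$ and $A-y$. The sequences of widths $x$ and $A-x$ together have width $A$. \qed

\begin{thebibliography}{99}

\bibitem{CGJT}
E.~G. Coffman Jr., M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan.
Performance bounds for level-oriented two-dimensional packing algorithms.
\emph{SIAM Journal on Computing}, 9(4):808--826, 1980.

\bibitem{DJKRT}
M.~A. Deppert, K.~Jansen, A.~Khan, M.~Rau, and M.~Tutas.
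Peak demand minimization via sliced strip packing.
\emph{Algorithmica}, 85, 2023. arXiv:2105.07219.

\bibitem{EHRW}
F.~Eberle, F.~Hommelsheim, M.~Rau, and S.~Walzer.
A tight $(3/2+\eps)$-approximation algorithm for demand strip packing.
arXiv:2408.08627, 2024.

\bibitem{FL}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
\emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem{GGJK}
W.~G\'alvez, F.~Grandoni, A.~Jabal Ameli, and K.~Khodamoradi.
Approximation algorithms for demand strip packing.
In \emph{APPROX/RANDOM}, 2021. arXiv:2105.08577.

\bibitem{JKMS}
K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter.
Bin packing with fixed number of bins revisited.
\emph{Journal of Computer and System Sciences}, 79(1):39--49, 2013.

\bibitem{JRT}
K.~Jansen, M.~Rau, and M.~Tutas.
Hardness and tight approximations of demand strip packing.
arXiv:2404.15917, 2024.

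\bibitem{OpenAI}
OpenAI.
Additive hardness and unbounded configuration gaps in bin packing.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Steinberg}
A.~Steinberg.
A strip-packing algorithm with absolute performance bound 2.
\emph{SIAM Journal on Computing}, 26(2):401--409, 1997.

\bibitem{YMML}
S.~Yaw, B.~Mumey, E.~McDonald, and J.~Lemke.
Peak demand scheduling in the smart grid.
In \emph{IEEE SmartGridComm}, 2014.

\end{thebibliography}

\end{document}
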